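\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\g{\mathfrak{g}}
\def\s{\mathfrak{s}}
\def\n{\mathfrak{n}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\br}[1]{\langle #1 \rangle}

\begin{document}
\title{Explicit Salem sets in Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fourier dimension of a set records how many derivatives can be gained by convolving with a measure on the set. In this form it makes sense in any Lie group. We prove that the elements of a simple Lie group that are well approximable by products of rational points of one-parameter subgroups form a Salem set. For the real line, the same statement is Kaufman's theorem. We obtain explicit Salem sets of every dimension in every connected Lie group. In $\RR^d$ the construction needs no number fields. We also show that the rotations well approximable by rational rotations with denominators $p^j$ form a Salem set for every approximating function, in contrast with the abelian case. We apply the results to Diophantine approximation with fractal targets.
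\end{abstract}

\maketitle

\section{Main Result}\label{main}

Let $G$ be a connected Lie group of dimension $d \geq 1$, with Lie algebra $\g$ and a left-invariant Riemannian distance. Unless stated otherwise, measures are positive, finite, Borel and compactly supported. We write $X \lesssim Y$ if $X \leq CY$ for some constant $C$, and $\dim_H$ for Hausdorff dimension.

For a measure $\mu$ on $G$, put
$$
T_\mu f(x) = \int f(g^{-1}x)\, d\mu(g).
$$
Call $\mu$ \emph{$a$-smoothing} if $T_\mu f$ belongs to the Sobolev space $H^a$ for every compactly supported $f \in L^2(G)$. The \emph{Fourier dimension} $\dim_F A$ of a set $A \subseteq G$ is the supremum of those $s \in [0,d]$ for which $A$ contains the support of an $(s/2)$-smoothing probability measure. In $\RR^d$ this is the usual Fourier dimension (see Section \ref{motivation-1}). Every Borel set satisfies $\dim_F A \leq \dim_H A$ (see Lemma \ref{orbit}). We call $A$ a \emph{Salem set} if equality holds.

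Fix a prime $p \equiv 1 \pmod 4$. We use one of two groups $S$, each with a set $R$ of rational points, a height $h$ and a counting exponent $\beta$:
\begin{itemize}
\item[(A)] $S = \RR$, $R = \QQ \cap [-1,1]$, $h$ is the denominator, and $\beta = 2$;
\item[(B)] $S = \SO(3)$, $R = \SO(3,\ZZ[1/p])$, $h$ is the least common denominator of the entries, and $\beta = 1$.
\end{itemize}
The distance on $\SO(3)$ is given by the angle of rotation.

Let $\iota_1,\dots,\iota_r : S \to G$ be Lie group homomorphisms, and let $\s_i \subseteq \g$ be the image of the differential of $\iota_i$. We always assume that $\s_1,\dots,\s_r$ generate the Lie algebra $\g$. Let $\n_i$ be the ideal generated by $\s_i$. For $k, N \geq 1$, define
$$
\Gamma_k(N) = \{ \iota_{i_1}(x_1) \cdots \iota_{i_k}(x_k) : 1 \leq i_j \leq r,\ x_j \in R,\ h(x_1) \cdots h(x_k) \leq N \}.
$$
For $\tau > 0$, let $E(\tau)$ be the set of $g \in G$ such that, for some $k$,
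$$
\dist(g, \Gamma_k(N)) \leq N^{-\tau} \quad \text{for infinitely many } N \in \NN.
$$
Our main result is the following.

\begin{thm}\label{thm-salem}
Suppose $\n_i = \g$ for some $i$, as is always the case when $\g$ is simple. Then for every $\tau > 0$ the set $E(\tau)$ is a Salem set of dimension $\min\{\beta/\tau, d\}$.
\end{thm}

There is a version with no hypothesis on the ideals. Call $I \subseteq \{1,\dots,r\}$ \emph{proper} if $\n_I = \sum_{i \in I} \n_i$ is not all of $\g$. The empty set is proper. Define
$$
\kappa = \max_{w} \min_{I \text{ proper}} \sum_{i \notin I} w_i,
$$
where $w = (w_1,\dots,w_r)$ runs over the probability vectors. Then $1/r \leq \kappa \leq 1$. If $\n_i = \g$, putting all the weight on $i$ shows $\kappa = 1$. If there is no such $i$, then every singleton is proper, so $\kappa \leq 1 - 1/r$.

\begin{thm}\label{thm-general}
For every $\tau > 0$,
\begin{equation}\label{lower}
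\dim_F E(\tau) \geq \min\{\kappa\beta/\tau, d\}.
\end{equation}
Suppose also that $\tau > \beta$ and that the connected subgroups with Lie algebras $\n_I$ are closed (as they are when $G$ is simply connected). Then
$$
\dim_F E(\tau) = \kappa\beta/\tau, \qquad \dim_H E(\tau) = \beta/\tau.
$$
Under these assumptions, $E(\tau)$ is a Salem set if and only if some $\n_i$ equals $\g$.
\end{thm}

Next let $Z_0,\dots,Z_{d-1}$ be a basis of $\g$, and put $X_j = \sum_{l=0}^{d-1} j^l Z_l$. For $r \geq d$, let $E^{(r)}(\tau)$ be the set $E(\tau)$ in case (A) with $\iota_j(t) = \exp(tX_j)$ for $1 \leq j \leq r$.

\begin{thm}\label{thm-all}
Let $G$ be any connected Lie group and let $0 < s \leq d$. Then $\bigcup_{r \geq d} E^{(r)}(2/s)$ is a Salem set of dimension $s$. It contains a compact Salem set of dimension $s$.
\end{thm}

In $\SO(3)$ itself we can allow an arbitrary approximating function. Let $Q$ be an infinite set of powers of $p$, let $\Psi : Q \to (0,\infty)$, and let $\theta_q \in \SO(3)$ for $q \in Q$. Let $R_q$ be the set of $\gamma \in \SO(3)$ for which $q\gamma$ is an integer matrix. Define
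\begin{align*}
W(Q,\Psi,\theta) &= \{ g : \dist(g,\theta_q R_q) \leq \Psi(q) \text{ for infinitely many } q \in Q \}, \\
\eta &= \inf \Big\{ s \geq 0 : \sum_{q \in Q} q\Psi(q)^s < \infty \Big\}.
\end{align*}

\begin{thm}\label{thm-so3}
$W(Q,\Psi,\theta)$ is a Salem set of dimension $\min\{\eta,3\}$.
\end{thm}

Sections \ref{motivation-1} and \ref{motivation-2} place these theorems among earlier results, and Section \ref{applications} applies them. Section \ref{remarks} describes the method. The lower bound \eqref{lower} is proved in Sections \ref{notation}--\ref{measure-mu}. Section \ref{lemmas} proves two lemmas stated in Section \ref{motivation-2}, and Section \ref{completion} finishes the proofs of the four theorems. Section \ref{questions} lists what remains open.

\section{Motivation: Explicit Salem Sets}\label{motivation-1}

A measure $\mu$ on $\RR^d$ is $a$-smoothing if and only if
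$$
|\widehat{\mu}(\xi)| \lesssim (1+|\xi|)^{-a}.
$$
One direction is Plancherel's theorem. For the other, apply the closed graph theorem and test $T_\mu$ on $\chi(x)e^{2\pi i \xi \cdot x}$, where $\chi$ is a cutoff equal to $1$ on a large ball.

On a compact group with a bi-invariant metric, the Peter--Weyl theorem shows that $\mu$ is $a$-smoothing if and only if
\begin{equation}\label{decay}
\|\pi(\mu)\| \lesssim \br{\pi}^{-a} \quad \text{for all irreducible unitary representations } \pi.
\end{equation}
Here $\pi(\mu) = \int \pi(g)\,d\mu(g)$, the norm is the operator norm, and $\br{\pi}^2$ is the eigenvalue of $1+\Delta$ on the matrix coefficients of $\pi$, with $\Delta \geq 0$ the Laplacian. So a Salem set of dimension $s$ carries measures whose Fourier coefficients decay at any rate below $s/2$, uniformly over all vectors in all representations.

The first Salem sets of fractional dimension were random \cite{Salem}, \cite{Kahane}. Kaufman \cite{Kaufman} showed that the set of reals satisfying $|x - m/q| \leq q^{-\tau}$ for infinitely many $(m,q) \in \ZZ \times \NN$ is a Salem set of dimension $2/\tau$ when $\tau > 2$. This set is $E(\tau)$ for $G = S = \RR$ and $\iota_1$ the identity.

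Hambrook \cite{H1} extended Kaufman's lower bound to restricted denominators, general approximating functions, inhomogeneous shifts and systems of linear forms. He asked whether the resulting sets can still be Salem in higher dimensions, and what happens for sparse denominators. Both changes turned out to destroy the Salem property. Hambrook and Yu \cite{HY} showed this for systems of linear forms. Cai and Hambrook \cite{CH} found the exact Fourier dimension in the convergence case, and it is zero when the denominators are the powers of a prime. He, Li and Wang \cite{HLW} treat sets of exact approximation order.

Explicit Salem sets of every dimension in $\RR^d$ were obtained by Hambrook \cite{H2} for $d=2$ and by Fraser and Hambrook \cite{FH} for all $d$, using a number field of degree $d$. A different deterministic construction appears in \cite{LSX}.

These results concern abelian groups. On non-abelian groups, the smoothness of convolution powers of singular measures was studied by Ragozin \cite{Ragozin} and by Ricci and Stein \cite{RS}. Rom\'an-Garc\'ia \cite{RG} related Hausdorff dimension in the Heisenberg group to the group Fourier transform. We have not found an earlier treatment of Salem sets in non-abelian Lie groups.

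Theorem \ref{thm-all} extends the existence theorem of Fraser and Hambrook to all connected Lie groups. Theorems \ref{thm-salem} and \ref{thm-so3} show that the two abelian obstructions can disappear. Theorem \ref{thm-salem} holds in simple groups of any dimension, and in case (B) it uses only the denominators $p^j$.

\section{Motivation: Metrical Diophantine Approximation}\label{motivation-2}

The Jarn\'{\i}k--Besicovitch theorem gives the Hausdorff dimension of Kaufman's set. Rynne \cite{Rynne} showed that, for arbitrary denominators and approximating functions, this dimension is still given by a natural exponent of convergence. Ghosh, Gorodnik and Nevo \cite{GGN} proved Jarn\'{\i}k-type theorems on homogeneous varieties from bounds on the automorphic spectrum. The Hausdorff dimension in Theorem \ref{thm-so3} belongs to this line of work. What is new there is the Fourier dimension.

As usual, the upper bound on Hausdorff dimension comes from counting.

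\begin{lemma}\label{count}
We have $|R_q| \lesssim q$ when $q$ is a power of $p$. For fixed $k$ and $t > \beta$ we have $|\Gamma_k(N)| \lesssim N^t$. Consequently $\dim_H E(\tau) \leq \beta/\tau$.
\end{lemma}

A lower bound on Fourier dimension says much more than one on Hausdorff dimension. It controls the action of the set on every subset of every homogeneous space.

\begin{lemma}\label{orbit}
Let $G$ act smoothly and transitively on a manifold $Y$ of dimension $n \geq 1$. Let $\mu$ be an $a$-smoothing probability measure on $G$.
\begin{enumerate}
\item[(i)] If $y \in Y$ and $Z \subseteq Y$ is a Borel set with $\dim_H Z < \min\{2a,n\}$, then $\mu\{g : gy \in Z\} = 0$.
\item[(ii)] If $A \subseteq Y$ is a non-empty Borel set, then
$$
\dim_H (\supp(\mu) \cdot A) \geq \min\{\dim_H A + 2a, n\}.
$$
\end{enumerate}
In particular, taking $Y = G$, we have $\dim_F A \leq \dim_H A$ for Borel sets $A \subseteq G$.
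\end{lemma}

Both lemmas are proved in Section \ref{lemmas}.

\section{Applications}\label{applications}

We begin with some concrete cases of Theorem \ref{thm-salem}.

\begin{thm}
In each of the following cases $E(\tau)$ is a Salem set for every $\tau > 0$.
\begin{enumerate}
\item[(i)] $G = \SO(n)$ with $n \geq 3$, and $\iota_{ij}(t)$ is the rotation of the $(i,j)$ coordinate plane through the angle $2\pi t$.
\item[(ii)] $G = \SL(n,\RR)$ with $n \geq 2$, and $\iota_{ij}(t)$ is the elementary matrix with entry $t$ in position $(i,j)$, where $i \neq j$.
\item[(iii)] $G = \SO(n)$ with $n \geq 3$, and the $\iota_i$ are the embeddings of $\SO(3)$ given by triples of coordinates.
\end{enumerate}
The dimension is $\min\{2/\tau,d\}$ in cases (i) and (ii), and $\min\{1/\tau,d\}$ in case (iii).
\end{thm}

\begin{proof}
In each case the subalgebras generate $\g$. The Lie algebra $\mathfrak{sl}(n,\RR)$ is simple. An ideal of $\mathfrak{so}(n)$ that contains the generator of one coordinate rotation contains all of them, since they are conjugate. Theorem \ref{thm-salem} applies.
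\end{proof}

In (iii) all the approximants lie in $\SO(n,\ZZ[1/p])$. Next we record what Theorem \ref{thm-all} says in Euclidean space.

\begin{thm}
Let $\tau \geq 2/d$. Consider the set of $x \in \RR^d$ for which there is an $r$ such that, for infinitely many $N$, the inequalities
$$
\Big| x - \sum_{j=1}^{r} \frac{m_j}{q_j} (1, j, \dots, j^{d-1}) \Big| \leq N^{-\tau}, \qquad q_1 \cdots q_r \leq N, \qquad |m_j| \leq r q_j
$$
have a solution with $m_j \in \ZZ$ and $q_j \in \NN$. This is a Salem set of dimension $2/\tau$.
\end{thm}

\begin{proof}
The denominator of a sum of rationals is at most the product of the denominators. A rational of absolute value at most $r$ is a sum of $r+1$ elements of $R$, all but one of which are integers. So this set is $\bigcup_r E^{(r)}(\tau)$.
\end{proof}

The union over $r$ matters. If only the $d$ coordinate directions are used, then $\kappa = 1/d$, and Theorem \ref{thm-general} gives Fourier dimension $2/(d\tau)$ for $\tau > 2$.

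Our last application is a Jarn\'{\i}k--Besicovitch theorem in which the target is a fractal.

\begin{thm}\label{targets}
Assume the hypothesis of Theorem \ref{thm-salem}. Let $G$ act smoothly and transitively on a Riemannian manifold $Y$ of dimension $n \geq 1$. Let $A \subseteq Y$ be a non-empty compact set whose Hausdorff and upper box dimensions both equal $\alpha$. Then the set of $y \in Y$ such that, for some $k$,
$$
\dist(y, \Gamma_k(N) \cdot A) \leq N^{-\tau} \quad \text{for infinitely many } N
$$
has Hausdorff dimension $\min\{\alpha + \beta/\tau, n\}$.
\end{thm}

\begin{proof}
For fixed $k$ the sets $\Gamma_k(N)$ lie in one compact set, and the action is Lipschitz on compact sets. So the set in question contains $E(\tau') \cdot A$ for every $\tau' > \tau$. Theorem \ref{thm-salem} and Lemma \ref{orbit}(ii) give the lower bound.

Let $\epsilon > 0$. By Lemma \ref{count}, the $N^{-\tau}$-neighborhood of $\Gamma_k(2N) \cdot A$ is covered by $O(N^{\beta + \tau\alpha + \epsilon})$ balls of radius $O(N^{-\tau})$. Summing over $N = 2^j$ gives the upper bound.
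\end{proof}

For instance, let $A$ be any such subset of the sphere $S^2$. The points lying within $q^{-\tau}$ of $R_q \cdot A$ for infinitely many $q = p^j$ form a set of dimension $\min\{\alpha + 1/\tau, 2\}$. The corresponding statement on the line is false. If $A$ is the middle-third Cantor set and $q = 3^j$, then $A + q^{-1}\ZZ = q^{-1}(A + \ZZ)$. For $\tau > 1$ the dimension is therefore at most $\alpha + (1-\alpha)/\tau$.

\section{Remarks on the Proof of the Lower Bound}\label{remarks}

We first explain the argument in $\RR^d$. Let $\nu$ be a Kaufman measure on the line with decay exponent $a$, supported on a set of dimension about $2a$. Let $X_1,\dots,X_k$ be vectors, any $d$ of which are independent. The image $\mu$ of $\nu^k$ under the map $(t_j) \mapsto \sum t_j X_j$ satisfies
$$
|\widehat{\mu}(\xi)| = \prod_{j=1}^{k} |\widehat{\nu}(\xi \cdot X_j)| \lesssim |\xi|^{-(k-d+1)a},
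$$
because no $\xi$ is nearly orthogonal to $d$ of the vectors.

All points of $\supp \nu$ are close to rationals along one common sequence of scales. So the points of $\supp \mu$ are well approximable, and they form a set of dimension at most about $2ka$. The loss of $d-1$ factors is negligible when $k$ is large.

In a non-abelian group the Fourier transform of a convolution is a product of operators that do not commute. Each factor is small only on part of the space, and the other factors move that part around. We handle this with wave front sets. A factor supported on a subgroup gains derivatives at the covectors that do not annihilate the subgroup's Lie algebra. If all the factors are supported near the identity, a covector moves very little as they are applied in turn. So the gains add up, as they do in $\RR^d$.

Non-commutativity also helps. Conjugating one subgroup by fixed rational elements produces as many subgroups in general position as we wish, at a bounded cost in height. This is why a fixed finite family of subgroups suffices in a simple group, while in $\RR^d$ with $d \geq 2$ it does not.

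Several ingredients are borrowed. The infinite product in Section \ref{measure-nu} is Kaufman's construction, as presented in \cite{Bluhm} and \cite{H1}, rewritten for operator norms. In case (B) the divisor bound is replaced by the theorem of Lubotzky, Phillips and Sarnak \cite{LPS}, which rests on Deligne's proof of the Ramanujan conjecture. Smoothing by convolution along families that generate the Lie algebra goes back to \cite{RS}. Passing a spectral bound from a subgroup to a larger group is in the spirit of Burger and Sarnak \cite{BS}. Case (A) uses no automorphic forms.

\section{Proof of the Lower Bound: Notation}\label{notation}

Let $\Delta \geq 0$ be the Laplacian of the left-invariant metric. Put $H^s(G) = (1+\Delta)^{-s/2}L^2(G)$, with norm $\|\cdot\|_{H^s}$. These spaces form an interpolation scale, and they agree locally with the usual Sobolev spaces. We write $H^s_c$ for the compactly supported elements. Left translations commute with $\Delta$, so they act unitarily on each $H^s(G)$. Hence $T_\mu$ preserves $H^s_c$ for every measure $\mu$. Also $T_{\mu_1 * \mu_2} = T_{\mu_1} T_{\mu_2}$.

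We identify $T^*G$ with $G \times \g^*$ by means of the right-invariant vector fields. Left translation by $g$ then sends $(x,\xi)$ to $(gx, \Ad^*(g)\xi)$, where $\Ad^*(g)\xi = \xi \circ \Ad(g^{-1})$. For a subspace $\s \subseteq \g$, let $\s^{\perp} \subseteq \g^*$ be its annihilator.

We use three standard facts about the wave front set $\WF$; see \cite[\S 8.2 and \S 18.1]{Hormander}. Cones in $\g^*$ are understood to omit $0$.

\begin{enumerate}
\item[(W1)] Suppose the interiors of finitely many closed cones $C_\alpha$ cover $\g^* \setminus \{0\}$. Then every $f \in L^2_c$ is a sum of functions $f_\alpha \in L^2_c$ with $\WF(f_\alpha) \subseteq G \times C_\alpha$. This is a microlocal partition of unity.

\item[(W2)] If $f$ is compactly supported and $\WF(f) \subseteq G \times C$ for a closed cone $C$, then
$$
\WF(T_\mu f) \subseteq G \times \Ad^*(\supp \mu)C.
$$
Indeed, the estimates that define the wave front set of $f(g^{-1}\cdot)$ are uniform for $g$ in a compact set. (Alternatively, apply \cite[Theorems 8.2.4 and 8.2.13]{Hormander} to the kernel $f(g^{-1}x)$.)

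\item[(W3)] Let $u$ be compactly supported. Let $P$ be a differential operator of order $m$ whose principal symbol does not vanish on $\WF(u)$. Then there are pseudodifferential operators $A$, $B$, $B'$ of orders $0$, $-m$, $-\infty$, with compactly supported kernels, such that $u - Au \in C_c^\infty$ and $A = BP + B'$. This is the microlocal parametrix.
\end{enumerate}

Let $Y_l$ run over an orthonormal basis of the Lie algebra of $S$. For a unitary representation $\rho$ of $S$, put
$$
L_\rho = -\sum_l d\rho(Y_l)^2, \qquad \rho(\nu) = \int \rho(x)\,d\nu(x).
$$
The operator $L_\rho$ is self-adjoint and non-negative.

\section{Proof of the Lower Bound: The Measure $\nu$}\label{measure-nu}

For the next two lemmas, $K$ is a compact connected Lie group with a bi-invariant metric and Haar probability measure. For a complex measure $u$ on $K$, define
$$
\|u\|_a = \sup_\pi \br{\pi}^a \|\pi(u)\|.
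$$
By the Peter--Weyl theorem, this is the norm of $T_u : L^2 \to H^a$.

\begin{lemma}\label{multiply}
For $a \geq 0$ and $\chi \in C^\infty(K)$, there is a constant $C$ such that $\|\chi u\|_a \leq C\|u\|_a$ for all $u$.
\end{lemma}

\begin{proof}
Let $\pi_{ij}$ be a matrix coefficient, and put $\check{\pi}_{ij}(y) = \pi_{ij}(y^{-1})$. Since $\pi_{ij}(g) = \sum_l \pi_{il}(x)\check{\pi}_{lj}(g^{-1}x)$, we have
$$
T_{\pi_{ij}u} f = \sum_l \pi_{il} \cdot T_u(\check{\pi}_{lj} f).
$$
Multiplication by $\check{\pi}_{lj}$ has norm at most $1$ on $L^2$. The dimension of $\pi$, and the norm of multiplication by $\pi_{il}$ on $H^a$, are bounded by a power of $\br{\pi}$. So $\|\pi_{ij}u\|_a \lesssim \br{\pi}^{c}\|u\|_a$ for some $c$. Now expand $\chi$ in its Fourier series, whose coefficients decay faster than any power of $\br{\pi}$.
\end{proof}

\begin{lemma}\label{product}
Let $a,b \geq 0$. Let $m_j$ be probability measures on $K$ and let $0 < \delta_j \leq 1$. Suppose
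$$
\|\pi(m_j)\| \leq \varepsilon_j \br{\pi}^b \ \text{ for all non-trivial } \pi, \qquad \varepsilon_j \delta_j^{-a-b} \to 0.
$$
Then every non-empty open set $U \subseteq K$ contains the support of a probability measure $\nu$ with $\|\nu\|_a < \infty$ and the following property. There is a sequence $j_1 < j_2 < \cdots$ such that, for all $l$, every point of $\supp \nu$ is within $\delta_{j_l}$ of $\supp m_{j_l}$.
\end{lemma}

\begin{proof}
Rescaling a bump function in exponential coordinates gives smooth probability densities $\phi_\delta$, supported within $\delta$ of the identity, with
$$
\|(1+\Delta)^n \phi_\delta\|_{L^1} \lesssim \delta^{-2n}
$$
for each integer $n \geq 0$. Thus $\br{\pi}^{2n}\|\pi(\phi_\delta)\| \lesssim \delta^{-2n}$. Combining this with $\|\pi(\phi_\delta)\| \leq 1$ gives $\|\phi_\delta\|_{a+b} \lesssim \delta^{-a-b}$.

Put $F_j = m_j * \phi_{\delta_j}$. This is a smooth probability density supported within $\delta_j$ of $\supp m_j$, and
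$$
\|F_j - 1\|_a \lesssim \varepsilon_j \delta_j^{-a-b} \to 0.
$$
Let $\chi_0$ be a smooth probability density supported in $U$. By Lemma \ref{multiply}, we can choose $j_1 < j_2 < \cdots$ so that the functions $\chi_l = \chi_{l-1}F_{j_l}$ satisfy
$$
\|\chi_l - \chi_{l-1}\|_a \leq 2^{-l-1}.
$$
The trivial representation shows that the mass of $\chi_l$ lies in $[1/2,3/2]$. All the Fourier coefficients converge, so the $\chi_l$ converge weakly to a non-zero measure. Its norm is at most $\|\chi_0\|_a + 1/2$, and it is supported in every $\supp \chi_l$. Normalizing it gives $\nu$.
\end{proof}

We quote the following from \cite{LPS}, in the form given in \cite[Theorem 1.2]{PP}. The integer quaternions of norm $p$ with odd positive real part act by conjugation as $p+1$ rotations, which together form a free generating set of a free group and its inverses. Let $\lambda_j$ be the uniform measure on the reduced words of length $j$. Then $\lambda_j$ acts on the functions of mean zero in $L^2(S^2)$ with norm at most $(j+1)p^{-j/2}$.

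Every non-trivial irreducible representation of $\SO(3)$ occurs in that space, and each generator lies in $R_p$. Therefore
\begin{equation}\label{lps}
\supp \lambda_j \subseteq R_{p^j}, \qquad \|\pi(\lambda_j)\| \leq (j+1)p^{-j/2} \quad \text{for all non-trivial } \pi.
\end{equation}
In particular, $R$ is dense in $\SO(3)$.

\begin{lemma}\label{seed}
In case (A) or (B), let $\sigma > 0$ and $0 < a < \beta/(2\sigma)$. Let $U$ be a neighborhood of the identity in $S$. There are a probability measure $\nu$ supported in $U$ and integers $M_l \to \infty$ with the following properties.
\begin{enumerate}
\item[(i)] For every $l$ and every $x \in \supp \nu$, there is an $x' \in R$ with $h(x') \leq M_l$ and $\dist(x,x') \leq M_l^{-\sigma}$.
\item[(ii)] For every unitary representation $\rho$ of $S$, the operator $(1+L_\rho)^{a/2}\rho(\nu)$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (B), apply Lemma \ref{product} with $m_j = \lambda_j$, $b = 0$ and $\delta_j = p^{-j\sigma}$. The hypothesis holds by \eqref{lps}, since $a\sigma < 1/2$. Property (i) follows with $M_l = p^{j_l}$. Property (ii) follows by decomposing $\rho$ into irreducible representations.

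In case (A), we may assume $U \subseteq (-1/4,1/4)$, and we work first on $K = \RR/\ZZ$. Let $m_M$ be the average, over $1 \leq q \leq M$, of the uniform measures on $q^{-1}\ZZ/\ZZ$. For $\ell \neq 0$ and any $b > 0$, the divisor bound gives
$$
\widehat{m_M}(\ell) = \frac{|\{q \leq M : q \text{ divides } \ell\}|}{M} \lesssim \frac{|\ell|^b}{M}.
$$
Choose $b$ with $\sigma(a+b) < 1$, and apply Lemma \ref{product} with $\delta_M = M^{-\sigma}$. Regard the resulting $\nu$ as a measure on $U \subseteq \RR$. Property (i) holds once finitely many $l$ are discarded.

Let $\chi \in C_c^\infty(-1/2,1/2)$ equal $1$ on $U$. Then for all $\xi \in \RR$,
$$
|\widehat{\nu}(\xi)| = \Big| \sum_{\ell \in \ZZ} \widehat{\nu}(\ell)\widehat{\chi}(\xi - \ell) \Big| \lesssim (1+|\xi|)^{-a}.
$$
Property (ii) now follows from Stone's theorem.
\end{proof}

\section{Proof of the Lower Bound: The Key Lemma}\label{key}

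For a homomorphism $\iota : S \to G$, let $\iota_*\nu$ be the image of $\nu$. We first treat a single factor.

\begin{lemma}\label{gain}
Let $\nu$ satisfy property (ii) of Lemma \ref{seed}, and let $0 < b < a$. Let $\iota : S \to G$ be a homomorphism whose differential has image $\s$. Let $f \in H^s_c$ and put $u = T_{\iota_*\nu}f$. If $\WF(u)$ is disjoint from $G \times \s^\perp$, then $u \in H^{s+b}_c$.
\end{lemma}

\begin{proof}
Let $\rho$ be the unitary representation of $S$ on $H^s(G)$ given by left translation through $\iota$. Then $u = \rho(\nu)f$. On smooth vectors of $\rho$, the operator $L_\rho$ agrees with a differential operator $P$ on $G$. It is minus the sum of the squares of the right-invariant vector fields $d\iota(Y_l)$. Its principal symbol is $\sum_l \xi(d\iota(Y_l))^2$, which vanishes only on $G \times \s^\perp$.

For $n \geq 0$, let $u_n$ be the spectral projection of $u$ onto the set $4^n \leq 1 + L_\rho < 4^{n+1}$. Each $u_n$ is a smooth vector, and $u = \sum u_n$ in $H^s(G)$. Fix an integer $m$ with $2m \geq b$. Property (ii) gives
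$$
\|u_n\|_{H^s} \lesssim 2^{-na}, \qquad \|P^m u_n\|_{H^s} \lesssim 2^{n(2m-a)}.
$$
Apply (W3) to $u$ and $P^m$. We get $A = BP^m + B'$, with $B$ of order $-2m$. Hence
$$
\|Au_n\|_{H^s} \lesssim 2^{-na}, \qquad \|Au_n\|_{H^{s+2m}} \lesssim 2^{n(2m-a)}.
$$
Interpolation gives $\|Au_n\|_{H^{s+b}} \lesssim 2^{n(b-a)}$, which is summable. So $Au \in H^{s+b}$. Since $u - Au \in C_c^\infty$, the lemma follows.
\end{proof}

The key lemma says that these gains add up.

\begin{lemma}\label{key-lemma}
Let $\varphi_1,\dots,\varphi_k : S \to G$ be homomorphisms whose differentials have images $\mathfrak{t}_1,\dots,\mathfrak{t}_k$. Suppose that every non-zero $\xi \in \g^*$ is non-zero on at least $k'$ of the spaces $\mathfrak{t}_j$. Then there is a neighborhood $U$ of the identity in $S$ with the following property. If $\nu$ is supported in $U$ and satisfies property (ii) of Lemma \ref{seed}, then
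$$
\mu = (\varphi_{1*}\nu) * \cdots * (\varphi_{k*}\nu)
$$
is $k'b$-smoothing for every $0 < b < a$.
\end{lemma}

\begin{proof}
Given $\xi \neq 0$, choose a set $J$ of $k'$ indices $j$ with $\xi \notin \mathfrak{t}_j^\perp$. By continuity, there are a closed conic neighborhood $C$ of $\xi$ and a neighborhood $V$ of the identity in $G$ such that $\Ad^*(V)C$ misses $\mathfrak{t}_j^\perp$ for all $j \in J$.

The unit sphere of $\g^*$ is compact. So we obtain finitely many closed cones $C_\alpha$ whose interiors cover $\g^* \setminus \{0\}$, sets $J_\alpha$ of $k'$ indices, and a single neighborhood $V$, such that
\begin{equation}\label{cones}
\Ad^*(V)C_\alpha \cap \mathfrak{t}_j^\perp = \emptyset \quad \text{for all } j \in J_\alpha.
\end{equation}
Choose $U$ so that $\varphi_j(U)\varphi_{j+1}(U) \cdots \varphi_k(U) \subseteq V$ for every $j$.

Let $f \in L^2_c$. By (W1), we may assume $\WF(f) \subseteq G \times C_\alpha$ for one $\alpha$. Put $f_{k+1} = f$ and $f_j = T_{\varphi_{j*}\nu}f_{j+1}$, so that $f_1 = T_\mu f$. By (W2),
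$$
\WF(f_j) \subseteq G \times \Ad^*(V)C_\alpha \quad \text{for all } j.
$$
Suppose $f_{j+1} \in H^s_c$. Then $f_j \in H^s_c$ in all cases. If $j \in J_\alpha$, then \eqref{cones} and Lemma \ref{gain} give $f_j \in H^{s+b}_c$. Therefore $f_1 \in H^{k'b}_c$.
\end{proof}

\section{Proof of the Lower Bound: The Measure $\mu$}\label{measure-mu}

Let $\Gamma$ be the union of all the sets $\Gamma_k(N)$. It is a group, because $R$ is closed under inversion. Its closure contains every $\iota_i(S)$, so the Lie algebra of the closure is $\g$. Thus $\Gamma$ is dense in $G$.

\begin{lemma}\label{position}
For each $i$ there is a sequence $\gamma_1,\gamma_2,\dots$ in $\Gamma$ such that any $d$ of the spaces $\Ad(\gamma_j)\s_i$ together span $\n_i$.
\end{lemma}

\begin{proof}
Since $G$ is connected, $\n_i$ is the span of $\Ad(G)\s_i$. So if $V$ is a proper subspace of $\n_i$, then $\{g : \Ad(g)\s_i \subseteq V\}$ is a proper analytic subset of $G$. It is therefore closed and nowhere dense.

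Suppose $\gamma_1,\dots,\gamma_{j-1}$ have been chosen. Consider the finitely many proper subspaces $V$ of $\n_i$ that are sums of some of the spaces $\Ad(\gamma_l)\s_i$ with $l < j$. We include the empty sum. Since $\Gamma$ is dense, we can choose $\gamma_j \in \Gamma$ so that $\Ad(\gamma_j)\s_i$ lies in none of them.

Now add any $d$ of the spaces in order of increasing index. The dimension of the sum goes up at each step until the sum equals $\n_i$.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Let $w$ be a probability vector that attains $\kappa$, and let $D$ be a large integer. For each $i$, take the first $k_i = \lfloor Dw_i \rfloor$ elements $\gamma$ of the sequence in Lemma \ref{position}, and form the homomorphisms $x \mapsto \gamma\iota_i(x)\gamma^{-1}$. List all of these as $\varphi_1,\dots,\varphi_k$. Then $k \leq D$.

Let $\xi \in \g^*$ be non-zero. The set $I = \{i : \xi \in \n_i^\perp\}$ is proper. For $i \notin I$, Lemma \ref{position} shows that $\xi$ annihilates at most $d-1$ of the $k_i$ conjugates of $\s_i$. So the number of the spaces $\mathfrak{t}_j$ on which $\xi$ is non-zero is at least
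$$
\sum_{i \notin I} (k_i - d + 1) \geq D\kappa - rd.
$$
Let $U$ be the neighborhood given by Lemma \ref{key-lemma}. Put $\sigma = D\tau + 1$, let $0 < b < a < \beta/(2\sigma)$, and take $\nu$ from Lemma \ref{seed}. Then
$$
\mu = (\varphi_{1*}\nu) * \cdots * (\varphi_{k*}\nu)
$$
is a $(D\kappa - rd)b$-smoothing probability measure.

We claim that $\supp \mu \subseteq E(\tau)$. A point of the support has the form $g = \varphi_1(x_1) \cdots \varphi_k(x_k)$ with $x_j \in \supp \nu$. For each $l$, choose $x_j'$ as in Lemma \ref{seed}(i), and put $g' = \varphi_1(x_1') \cdots \varphi_k(x_k')$. The conjugating elements are fixed members of $\Gamma$, and the product map is Lipschitz on compact sets. So there are integers $k_0$ and $C_0$, independent of $l$, such that
$$
g' \in \Gamma_{k_0}(C_0M_l^D), \qquad \dist(g,g') \lesssim M_l^{-D\tau - 1}.
$$
For large $l$ this distance is at most $(C_0M_l^D)^{-\tau}$. This proves the claim.

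Letting $b$ increase to $\beta/(2\sigma)$, we obtain
$$
\dim_F E(\tau) \geq \min\Big\{ \frac{(D\kappa - rd)\beta}{D\tau + 1}, d \Big\}.
$$
Now let $D \to \infty$.
\end{proof}

Note for later use that, by shrinking $U$, we can make $\supp \mu$ lie in any given neighborhood of the identity.

\section{Proof of Lemmas \ref{count} and \ref{orbit}}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{count}]
Let $\gamma \in R_q$ be conjugation by a quaternion $(\alpha_0,\dots,\alpha_3)$ of norm $n = \sum \alpha_i^2$. By the Euler--Rodrigues formula, each $4\alpha_i\alpha_j/n$ is an integer combination of $1$ and the entries of $\gamma$. So we may take the $\alpha_i$ to be integers with no common factor. Then $n$ divides every $4q\alpha_i\alpha_j$, and hence $n$ divides $4q$. Jacobi's four-square theorem gives $|R_q| \lesssim q$ when $q$ is a power of $p$.

It follows in case (B), and it is clear in case (A), that $\sum_{x \in R} h(x)^{-t} < \infty$ for $t > \beta$. Therefore
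$$
|\Gamma_k(N)| \leq N^t \Big( r\sum_{x \in R} h(x)^{-t} \Big)^k \lesssim N^t.
$$
Suppose $\dist(g,\Gamma_k(N)) \leq N^{-\tau}$ for infinitely many $N$. Then $g$ is within $2^{-j\tau}$ of $\Gamma_k(2^{j+1})$ for infinitely many $j$. The series $\sum_j 2^{jt}2^{-j\tau s}$ converges for $s > t/\tau$, so the set of such $g$ has dimension at most $t/\tau$. Let $t \to \beta$ and take the union over $k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{orbit}]
We first show that
\begin{equation}\label{orders}
T_\mu H^s_c \subseteq H^{s+a}_c \quad \text{for all } s \in \RR.
\end{equation}
The operator $T_\mu$ commutes with $1+\Delta$. So \eqref{orders} holds for $s = 2m \geq 0$, by elliptic regularity. A parametrix writes any $f \in H^{-2m}_c$ as $(1+\Delta)^m f_1 + f_2$, with $f_1 \in L^2_c$ and $f_2 \in C_c^\infty$. This gives \eqref{orders} for $s = -2m$. Now fix $\chi \in C_c^\infty$. By the closed graph theorem, $f \mapsto T_\mu(\chi f)$ is bounded from $H^s$ to $H^{s+a}$ for every even integer $s$. Interpolation gives the remaining $s$.

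Let $\omega$ be a probability measure in $H^s(Y)$, supported in a small open set, and let $\varpi : G \to Y$ be an orbit map. Since $\varpi$ is a submersion, it is a coordinate projection in suitable charts. Taking the product of $\omega$ with a smooth density on the fiber gives a measure $\widetilde{\omega} \in H^s_c(G)$ with $\varpi_*\widetilde{\omega} = \omega$. Integration along the fibers preserves $H^{s+a}_c$. Hence, by \eqref{orders},
$$
\mu * \omega = \varpi_*(T_\mu \widetilde{\omega}) \in H^{s+a}(Y).
$$

For $0 < t < n$, a measure lies in $H^{(t-n)/2}$ exactly when it has finite $t$-energy. Such a measure vanishes on sets of dimension less than $t$. By Frostman's lemma, every Borel set of dimension greater than $t$ contains the support of such a measure. See \cite[Chapters 2 and 3]{Mattila}. A point mass lies in $H^{(t-n)/2}$ for every $t < 0$.

Thus, if $\omega \in H^{(t-n)/2}$, then $\mu * \omega$ vanishes on sets of dimension less than $\min\{t + 2a, n\}$. For (i), let $\omega$ be the point mass at $y$ and let $t$ increase to $0$. For (ii), take $\omega$ supported in $A$ and let $t$ increase to $\dim_H A$.
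\end{proof}

\section{Proof of Theorems \ref{thm-salem}--\ref{thm-so3}}\label{completion}

\begin{proof}[Proof of Theorem \ref{thm-salem}]
Here $\kappa = 1$. By \eqref{lower} and Lemmas \ref{count} and \ref{orbit},
$$
\min\{\beta/\tau,d\} \leq \dim_F E(\tau) \leq \dim_H E(\tau) \leq \min\{\beta/\tau,d\}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
We have proved \eqref{lower}. Assume $\tau > \beta$. For proper $I$, let $N_I$ be the closed connected normal subgroup with Lie algebra $\n_I$, and let $\varpi_I : G \to G/N_I$ be the quotient map.

Consider a product $\gamma \in \Gamma_k(N)$. Let $h_i$ be the product of the heights of those factors that use $\iota_i$. We claim that some proper $I$ satisfies
$$
\prod_{i \notin I} h_i \leq N^\kappa.
$$
This is trivial if every $h_i$ equals $1$. Otherwise, apply the definition of $\kappa$ with $w_i$ proportional to $\log h_i$. The factors with $i \in I$ lie in $N_I$, so $\varpi_I(\gamma) \in \varpi_I(\Gamma_k(N^\kappa))$.

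Let $Z_I$ be the set of $y \in G/N_I$ such that, for some $k$,
$$
\dist(y,\varpi_I(\Gamma_k(N^\kappa))) \lesssim N^{-\tau} \quad \text{for infinitely many } N.
$$
There are only finitely many $I$, so $E(\tau) \subseteq \bigcup_I \varpi_I^{-1}(Z_I)$. The covering argument of Lemma \ref{count} gives
$$
\dim_H Z_I \leq \kappa\beta/\tau < 1 \leq \dim G/N_I.
$$
By Lemma \ref{orbit}(i), an $a$-smoothing measure with $2a > \kappa\beta/\tau$ gives no mass to any $\varpi_I^{-1}(Z_I)$. So it is not supported in $E(\tau)$. Therefore $\dim_F E(\tau) = \kappa\beta/\tau$.

For the Hausdorff dimension, choose a non-trivial $\iota_i$. It is an immersion, because the Lie algebra of $S$ has no non-zero proper ideals. Take $\nu$ from Lemma \ref{seed} with $\sigma > \tau$. Then $\iota_i(\supp \nu) \subseteq E(\tau)$ by property (i). Property (ii), applied to the regular representation, shows that $\nu$ is $a$-smoothing on $S$. Since $2a < 1$, Lemma \ref{orbit} gives $\dim_H \supp \nu \geq 2a$. We can take $2a$ arbitrarily close to $\beta/\tau$. Together with Lemma \ref{count}, this gives $\dim_H E(\tau) = \beta/\tau$.
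\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
By the Vandermonde determinant, any $d$ of the $X_j$ span $\g$. So a proper set $I$ has at most $d-1$ elements. Equal weights then give $\kappa \geq 1 - (d-1)/r$. By \eqref{lower} and Lemma \ref{count},
$$
\Big(1 - \frac{d-1}{r}\Big)s \leq \dim_F E^{(r)}(2/s) \leq \dim_H E^{(r)}(2/s) \leq s.
$$
Hence both dimensions of the union equal $s$.

By the remark at the end of Section \ref{measure-mu}, the union contains the supports of $a_l$-smoothing probability measures $\mu_l$, where $2a_l \to s$ and the supports shrink to the identity. These supports, together with the identity, form the required compact set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-so3}]
The bound $|R_q| \lesssim q$ and the natural cover give $\dim_H W(Q,\Psi,\theta) \leq \min\{\eta,3\}$.

For the lower bound, let $0 < 2a < s < \eta$, and choose $\epsilon > 0$ with $2a(1+\epsilon) < s$. The series $\sum_{q \in Q} q\Psi(q)^s$ diverges, while $\sum_{q \in Q} q^{-\epsilon}$ converges. So infinitely many $q = p^j \in Q$ satisfy
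$$
\Psi(q) \geq \delta_q := q^{-(1+\epsilon)/s}.
$$
For these $q$, let $m_q$ be the left translate of $\lambda_j$ by $\theta_q$. By \eqref{lps}, it is supported in $\theta_q R_q$, and $\|\pi(m_q)\| \leq (j+1)q^{-1/2}$ for non-trivial $\pi$. By the choice of $\epsilon$, we have $(j+1)q^{-1/2}\delta_q^{-a} \to 0$.

Lemma \ref{product}, with $b = 0$, now gives an $a$-smoothing probability measure supported in $W(Q,\Psi,\theta)$. Hence $\dim_F W(Q,\Psi,\theta) \geq \min\{\eta,3\}$.
\end{proof}

\section{Questions for Further Study}\label{questions}

Is the set of badly approximable real numbers a Salem set? This question, recorded in \cite{H1}, is not answered here. Our method depends on the freedom to approximate only along a sparse sequence of scales, whereas bad approximability is a condition at every scale.

Is the set of rotations lying within $h(\gamma)^{-\tau}$ of infinitely many $\gamma \in \SO(3,\QQ)$ a Salem set, when all denominators are allowed? Theorem \ref{thm-so3} gives Fourier dimension at least $\min\{1/\tau,3\}$, and counting gives Hausdorff dimension at most $2/\tau$. Closing the gap seems to need square-root cancellation in sums of Hecke eigenvalues, as predicted by the Lindel\"of hypothesis.

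Let $G$ be compact and simple. Does Theorem \ref{thm-salem} hold in case (A), with $\beta = 1$, when the denominators are restricted to powers of $2$? Case (B) shows that sparse denominators are not in themselves an obstruction.

\end{document}
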